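\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Asymptotic behavior at infinity of the Lagrangian mean\\ curvature flow in $\mathbb R^{n+1}_-$ via traveling wave barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Bao and Liu on ancient solutions to the Lagrangian mean curvature flow with a compactly supported source. Under the hypotheses of the known Liouville theorems, such a solution approaches a quadratic polynomial at spatial infinity, at the Gaussian rate of the linearized equation. We obtain this rate from the elementary maximum principle, by comparing the solution with a traveling wave and then choosing the speed of the wave. The resulting estimate has explicit constants, needs no control of the Hessian, and also holds for viscosity solutions.
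\end{abstract}

\section{Introduction}

Let $\mathbb R^{n+1}_-:=\mathbb R^n\times(-\infty,0]$. We study the Lagrangian mean curvature flow with a source term,
\begin{equation}\label{equ-Flow}
u_t=F(D^2u)+f(x,t)\quad\text{in }\mathbb R^{n+1}_-,\qquad F(X):=\sum_{i=1}^n\arctan\lambda_i(X).
\end{equation}
Here $D^2u$ is the Hessian in $x$, and $\lambda_1(X)\leq\cdots\leq\lambda_n(X)$ are the eigenvalues of a real symmetric matrix $X\in\mathrm{Sym}(n)$. A prime on a vector denotes the transpose. The quantity $F(D^2u)$ is the Lagrangian angle of the graph of $Du$ \cite{HL}, and when $f\equiv0$ this graph moves by its mean curvature. The simplest solutions with $f\equiv0$ are the polynomials
\begin{equation}\label{equ-Poly}
P(x,t)=\tau t+\frac12x'Ax+b\cdot x+c,\qquad A\in\mathrm{Sym}(n),\quad b\in\mathbb R^n,\quad c\in\mathbb R,\quad\tau=F(A).
\end{equation}

For the special Lagrangian equation $F(D^2u)=\Theta$, conditions that force an entire solution to be quadratic were found by Yuan \cite{Yuan02,Yuan06} and by Warren and Yuan \cite{WY}. Li, Li and Yuan \cite{LLY} described the behavior at infinity of solutions on exterior domains.

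For the flow, we shall use two Liouville type theorems. They concern the following conditions on a function $u\in C^{2,1}(\mathbb R^{n+1}_-)$, where $\lambda_i=\lambda_i(D^2u)$.
\begin{enumerate}[(a)]
\item $D^2u$ is bounded and, if $n\geq4$, one of the following holds throughout $\mathbb R^{n+1}_-$:
\begin{enumerate}[(i)]
\item $F(D^2u)\geq\frac{(n-2)\pi}{2}$;
\item $\lambda_i\geq-\epsilon(n)$ for all $i$, with $\epsilon(n)$ the dimensional constant of \cite{Yuan02};
\item $3+\lambda_i^2+2\lambda_i\lambda_j\geq0$ for all $i,j$.
\end{enumerate}
\item $u$ is convex in $x$ and, for some $R_0>0$,
\[
\limsup_{t\rightarrow-\infty}\sup_{x\in\mathbb R^n}\frac{|u(x,t)|}{|x|^2+R_0}<\frac{1}{(6\sqrt n+2)^2}.
\]
\end{enumerate}
They state that \emph{a classical solution to \eqref{equ-Flow} with $f\equiv0$ that satisfies \textup{(a)} or \textup{(b)} has the form \eqref{equ-Poly}.} Case (a) is due to Nguyen and Yuan \cite[Proposition 2.1]{NY}, and we quote it in the form used in \cite{BL}. Case (b) is due to Bhattacharya, Warren and Weser \cite[Theorem 1.1]{BWW}. (When $f\equiv0$, classical solutions are smooth by standard parabolic regularity \cite{Lieberman}.)

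Bao and Liu \cite{BL} considered sources that satisfy, for some $S,T>0$,
\begin{equation}\label{equ-cond-f}
f\in C^0(\mathbb R^{n+1}_-),\qquad\mathrm{supp}(f)\subset B_S\times[-T,0],
\end{equation}
where $B_S=\{|x|<S\}$. They take $T$ as small as possible, but any admissible $T$ may be used below. Our purpose is to give a simple proof of their main theorem.

\begin{theorem}[Theorem 1.1 in \cite{BL}]\label{thm-Main}
Let $n\geq2$ and let $f$ satisfy \eqref{equ-cond-f}. If $u\in C^{2,1}(\mathbb R^{n+1}_-)$ solves \eqref{equ-Flow} and satisfies \textup{(a)} or \textup{(b)}, then there is a polynomial $P$ of the form \eqref{equ-Poly} such that $E:=u-P$ vanishes on $\mathbb R^n\times(-\infty,-T]$. Moreover, there are constants $C>0$ and $\widetilde S>S$ such that
\begin{equation}\label{equ-Main}
|E(x,t)|\leq\frac{C}{(t+T)^{\frac n2-2}\,x'(I+A^2)x}\exp\left(-\frac{x'(I+A^2)x-\widetilde S|(I+A^2)x|}{4(t+T)}\right)
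\end{equation}
whenever $|x|$ is large enough and $-T<t\leq0$.
\end{theorem}

As observed in \cite{BL}, the first assertion follows at once from the Liouville theorems. The substance of the theorem is therefore estimate \eqref{equ-Main}, which concerns an initial value problem with quadratic data. We prove it in the following stronger form.

\begin{theorem}\label{thm-IVP}
Let $n\geq1$, let $f$ satisfy \eqref{equ-cond-f}, and let $P$ be of the form \eqref{equ-Poly}. Let $u\in C^0(\mathbb R^n\times[-T,0])$ be a classical or viscosity solution to
\[
\left\{
\begin{array}{ll}
u_t=F(D^2u)+f(x,t), & \text{in }\mathbb R^n\times(-T,0],\\
u(x,-T)=P(x,-T), & \text{in }\mathbb R^n.
\end{array}
\right.
\]
Set $E:=u-P$, $M:=n\pi+\sup|f|$ and $\Lambda:=\max_i|\lambda_i(A)|$. Then
\begin{equation}\label{equ-IVP-Est}
|E(x,t)|\leq16Me^{\Lambda M}\frac{(t+T)^2}{x'(I+A^2)x}\exp\left(-\frac{x'(I+A^2)x-2S|(I+A^2)x|}{4(t+T)}\right)
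\end{equation}
for all $|x|\geq2S\sqrt{1+\Lambda^2}$ and $-T<t\leq0$.
\end{theorem}

\begin{remark}
Theorem \ref{thm-IVP} assumes no Hessian bound, convexity or growth condition. It gives \eqref{equ-Main} with $\widetilde S=2S$ and with an additional factor $(t+T)^{n/2}$. For viscosity solutions, it replaces the rate $O(|x|^{-\zeta})$, $\zeta>0$, of \cite[Theorem 1.4]{BL} by a Gaussian rate.
\end{remark}

The proof of \eqref{equ-Main} in \cite{BL} has several stages. Polynomial decay of $E$ comes from an existence theorem for ancient solutions and a comparison principle without growth conditions, which builds on \cite{BBL,CP}. Interior estimates then give decay of $D^2E$. The fundamental solution of the linearized equation yields a Gaussian bound with a non-sharp exponent, and an iteration improves this exponent. Case (b) requires a further Hessian estimate.

Our proof uses none of these steps. Since $F$ is bounded, we have $|E|\leq M(t+T)$, so the elementary maximum principle applies. For the heat equation $w_s=w_{yy}$, one would now compare with the waves $e^{k^2s-ky}$ and take $k=y/(2s)$ to obtain the bound $e^{-y^2/(4s)}$. For \eqref{equ-Flow}, it is enough to use the traveling waves of the equation
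\[
w_s=\frac{w_{yy}}{1-\Lambda w_{yy}}
\]
instead. They can be written down directly, and they lie below a fixed multiple of the corresponding exponential waves. Apart from the two Liouville theorems, which we use exactly as in \cite{BL}, the proof of Theorem \ref{thm-Main} requires only calculus and linear algebra.

Several ingredients of this argument are well known. Deriving a Gaussian bound by optimizing over exponential bounds is the idea behind Chernoff's inequality and Davies' method for heat kernels \cite{Davies}. The interpretation of $F(X)$ as the argument of $\det(I+\mathrm iX)$ goes back to Harvey and Lawson \cite{HL}. Integrating the bound on $F$ in time is standard, and appears for instance in \cite[Section 3]{BWW}. Our contribution is the choice of barrier, which absorbs the nonlinearity with no loss in the exponent.

Although we no longer need the existence theorem of Bao and Liu, it also follows quickly from an explicit barrier, so we include a proof. Write $\mathcal R(x,t):=(|x|^2-t)^{1/2}$.

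\begin{theorem}[Theorem 1.5 in \cite{BL}]\label{thm-Existence}
Let $\beta>2$, and let $f\in C^0(\mathbb R^{n+1}_-)$ satisfy $f=O(\mathcal R^{-\beta})$ as $\mathcal R\rightarrow\infty$. For each $P$ of the form \eqref{equ-Poly}, equation \eqref{equ-Flow} has exactly one viscosity solution $u\in C^0(\mathbb R^{n+1}_-)$ with $u-P=O(\mathcal R^{2-\beta})$ as $\mathcal R\rightarrow\infty$. If $f$ has compact support, then $u-P=O(\mathcal R^{-\zeta})$ for every $\zeta>0$.
\end{theorem}

The rest of the paper has three sections. Section \ref{sec-Supersol} constructs the traveling waves. Section \ref{sec-Proof} proves Theorems \ref{thm-Main} and \ref{thm-IVP}, and the proof of Theorem \ref{thm-Main} is complete at the end of subsection \ref{subsec-Classical}. Section \ref{sec-Existence} proves Theorem \ref{thm-Existence}.

\section{Construction of supersolutions}\label{sec-Supersol}

In this section, we construct a family of supersolutions to the equation satisfied by $E$ outside the support of $f$. The function $\arctan$ is bounded, odd, increasing and $1$-Lipschitz, and each $\lambda_i(X)$ is nondecreasing in $X$. Hence, for $X,Y\in\mathrm{Sym}(n)$ and $\delta\geq0$,
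\begin{equation}\label{equ-F-Properties}
|F(X)|<\frac{n\pi}{2},\qquad F(-X)=-F(X),\qquad F(X)\leq F(Y)+n\delta\quad\text{if }X\leq Y+\delta I.
\end{equation}

Fix $A\in\mathrm{Sym}(n)$ and $M>0$, and set
\[
G:=I+A^2,\qquad\Lambda:=\max_i|\lambda_i(A)|,\qquad K:=Me^{\Lambda M}.
\]
The Hessian of a plane wave has rank at most one, so we only need to estimate $F$ in such directions.

\begin{lemma}\label{lem-RankOne}
Let $\xi\in\mathbb R^n$ satisfy $\xi'G^{-1}\xi=1$. If $r\geq0$ and $\Lambda r<1$, then
\[
F(A+r\xi\xi')-F(A)\leq\frac{r}{1-\Lambda r}.
\]
\end{lemma}

\begin{proof}
The complex number $\det(I+\mathrm iX)=\prod_j(1+\mathrm i\lambda_j(X))$ is nonzero and has argument $F(X)$ modulo $2\pi$. Since $(I+\mathrm iA)^{-1}=(I-\mathrm iA)G^{-1}$, the formula for the determinant of a rank one perturbation gives
\[
\frac{\det(I+\mathrm iA+\mathrm ir\xi\xi')}{\det(I+\mathrm iA)}=1+\mathrm ir\,\xi'(I+\mathrm iA)^{-1}\xi=1+\mu r+\mathrm ir,\qquad\mu:=\xi'AG^{-1}\xi.
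\]
Here $\mu=\eta'A\eta$ for the unit vector $\eta=G^{-1/2}\xi$, so $1+\mu r\geq1-\Lambda r>0$. Taking arguments, we obtain
\[
F(A+r\xi\xi')-F(A)=\arctan\frac{r}{1+\mu r}.
\]
No multiple of $2\pi$ appears, because both sides are continuous in $r$ and vanish at $r=0$. The right-hand side is at most $r/(1+\mu r)\leq r/(1-\Lambda r)$.
\end{proof}

Next we choose the profile of the wave. When $\Lambda=0$, it is simply $Me^z$.

\begin{lemma}\label{lem-Profile}
There is a smooth convex function $\Phi$ on $\mathbb R$ such that
\[
\Lambda\Phi''<1,\qquad\Phi'=\frac{\Phi''}{1-\Lambda\Phi''},\qquad\max\{0,Mz\}\leq\Phi(z)\leq Ke^z.
\]
\end{lemma}

\begin{proof}
The map $p\mapsto pe^{\Lambda p}$ is a diffeomorphism of $(0,\infty)$. Define $p=p(z)>0$ and $\Phi$ by
\[
pe^{\Lambda p}=Ke^z,\qquad\Phi:=p+\frac{\Lambda}{2}p^2.
\]
Then $p(0)=M$, and logarithmic differentiation gives $p'=p/(1+\Lambda p)$. Therefore
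\[
\Phi'=p,\qquad\Phi''=\frac{p}{1+\Lambda p}>0,\qquad1-\Lambda\Phi''=\frac{1}{1+\Lambda p}>0,
\]
which proves convexity and the first two assertions. Finally, $0<\Phi\leq pe^{\Lambda p}=Ke^z$, and convexity gives $\Phi(z)\geq\Phi(0)+\Phi'(0)z\geq Mz$.
\end{proof}

\begin{corollary}\label{coro-Wave}
Let $\xi'G^{-1}\xi=1$ and $k>0$. The nonnegative function
\[
w(x,t):=k^{-2}\Phi(z),\qquad z:=k^2(t+T)-k\,(\xi\cdot x-S|\xi|),
\]
satisfies $w_t\geq F(A+D^2w)-F(A)$ everywhere, and $w\geq M(t+T)$ for $|x|\leq S$.
\end{corollary}

\begin{proof}
We have $w_t=\Phi'(z)$ and $D^2w=\Phi''(z)\xi\xi'$, so the first inequality follows from Lemma \ref{lem-Profile} and Lemma \ref{lem-RankOne} with $r=\Phi''(z)$. If $|x|\leq S$, then $z\geq k^2(t+T)$, and hence $w\geq k^{-2}Mz\geq M(t+T)$.
\end{proof}

\section{Proof of Theorems \ref{thm-Main} and \ref{thm-IVP}}\label{sec-Proof}

In this section, we compare $E$ with the waves of Corollary \ref{coro-Wave}, taking $M=n\pi+\sup|f|$. In the setting of Theorem \ref{thm-IVP}, the function $E$ solves
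\begin{equation}\label{equ-E}
\left\{
\begin{array}{ll}
E_t=F(A+D^2E)-F(A)+f(x,t), & \text{in }\mathbb R^n\times(-T,0],\\
E(x,-T)=0, & \text{in }\mathbb R^n.
\end{array}
\right.
\end{equation}
Since $F$ is odd, $-E$ solves the same problem with $(A,f)$ replaced by $(-A,-f)$. This replacement does not change $G$, $\Lambda$, $M$ or $w$. Thus each upper bound for $E$ proved below also holds for $-E$.

\subsection{The convergence rate for classical solutions}\label{subsec-Classical}

\begin{proof}[Proof of Theorem \ref{thm-IVP} for classical solutions]
\textbf{Step 1.} A rough bound. By \eqref{equ-F-Properties} and \eqref{equ-E}, we have $|E_t|\leq M$. Hence
\begin{equation}\label{equ-Rough}
|E(x,t)|\leq M(t+T)\quad\text{in }\mathbb R^n\times[-T,0].
\end{equation}

\textbf{Step 2.} Comparison. Let $w$ be any of the functions in Corollary \ref{coro-Wave}. For $\varepsilon>0$, put
\[
\varphi:=w+\varepsilon\left(|x|^2+(2n+1)(t+T)\right).
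\]
Suppose that $E-\varphi$ is positive somewhere in $\mathbb R^n\times[-T,0]$. Since $E$ is bounded and $\varphi\geq\varepsilon|x|^2$, it attains a positive maximum at some point $(x_0,t_0)$. We have $t_0>-T$ because $E(\cdot,-T)=0$. We also have $|x_0|>S$, because $E\leq M(t+T)\leq w$ for $|x|\leq S$. Thus $f=0$, $\varphi_t\leq E_t$ and $D^2E\leq D^2\varphi$ at $(x_0,t_0)$, and \eqref{equ-E} gives
\begin{equation}\label{equ-Touch}
\varphi_t\leq F(A+D^2\varphi)-F(A)\quad\text{at }(x_0,t_0).
\end{equation}
On the other hand, $D^2\varphi=D^2w+2\varepsilon I$. By \eqref{equ-F-Properties} and Corollary \ref{coro-Wave},
\begin{equation}\label{equ-Strict}
F(A+D^2\varphi)-F(A)\leq w_t+2n\varepsilon<\varphi_t,
\end{equation}
a contradiction. Letting $\varepsilon\rightarrow0$, we obtain $E\leq w$, and by symmetry $|E|\leq w$. Since $\Phi(z)\leq Ke^z$, it follows that
\begin{equation}\label{equ-Exponential}
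|E(x,t)|\leq\frac{K}{k^2}\exp\left(k^2(t+T)-k\,(\xi\cdot x-S|\xi|)\right)\quad\text{in }\mathbb R^n\times[-T,0],
\end{equation}
for every $k>0$ and every $\xi$ with $\xi'G^{-1}\xi=1$.

\textbf{Step 3.} Choice of the wave. Fix $|x|\geq2S\sqrt{1+\Lambda^2}$ and $t\in(-T,0]$, and set
\[
\rho:=(x'Gx)^{\frac12},\qquad\xi:=\frac{Gx}{\rho},\qquad d:=\xi\cdot x-S|\xi|=\rho-\frac{S|Gx|}{\rho}.
\]
Then $\xi'G^{-1}\xi=1$ and $d^2\geq\rho^2-2S|Gx|$. From $I\leq G\leq(1+\Lambda^2)I$ we get $\rho\geq|x|$ and $|Gx|\leq\sqrt{1+\Lambda^2}\,\rho$, so $d\geq\rho/2$. Taking $k=\frac{d}{2(t+T)}$ in \eqref{equ-Exponential}, we conclude that
\[
|E(x,t)|\leq\frac{4K(t+T)^2}{d^2}\exp\left(-\frac{d^2}{4(t+T)}\right)\leq\frac{16K(t+T)^2}{\rho^2}\exp\left(-\frac{\rho^2-2S|Gx|}{4(t+T)}\right).
\]
This is \eqref{equ-IVP-Est}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Main}]
By \eqref{equ-cond-f} and continuity, $f=0$ for $t\leq-T$. Hence $u(x,t-T)$ is a classical solution to \eqref{equ-Flow} with zero source, and it inherits (a) or (b) from $u$. By the Liouville theorems stated in the introduction, $u$ coincides on $\mathbb R^n\times(-\infty,-T]$ with a polynomial $P$ of the form \eqref{equ-Poly}. Theorem \ref{thm-IVP} now gives \eqref{equ-IVP-Est}. Since $(t+T)^2\leq T^{\frac n2}(t+T)^{2-\frac n2}$ for $t\in(-T,0]$, estimate \eqref{equ-Main} holds for $|x|\geq2S\sqrt{1+\Lambda^2}$, with $\widetilde S=2S$ and $C=16Me^{\Lambda M}T^{\frac n2}$.
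\end{proof}

\subsection{The convergence rate for viscosity solutions}

We use the definition of viscosity solution in \cite[Section 8]{CIL}. All that we need is the following property of $E$, and its counterpart for $-E$: if $\varphi$ is smooth and $E-\varphi$ has a local maximum at a point of $\mathbb R^n\times(-T,0)$, then at that point
\begin{equation}\label{equ-Viscosity}
\varphi_t\leq F(A+D^2\varphi)-F(A)+f.
\end{equation}
As in \cite{CIL}, we keep maximum points away from the final time by adding $\varepsilon/|t|$ to the test function.

\begin{proof}[Proof of Theorem \ref{thm-IVP} for viscosity solutions]
We first prove \eqref{equ-Rough}. Fix $y\in\mathbb R^n$ and $\varepsilon>0$. On $Q:=\{|x-y|\leq1\}\times[-T,0)$, consider
\[
\varphi:=M(t+T)+|x-y|^2\sup_Q|E|+\frac{\varepsilon}{|t|}.
\]
The function $E-\varphi$ is negative where $t=-T$ or $|x-y|=1$, and it tends to $-\infty$ uniformly as $t\rightarrow0^-$. It has no interior maximum, because $\varphi_t>M$ while the right-hand side of \eqref{equ-Viscosity} is at most $M$. Hence $E\leq\varphi$ in $Q$. Setting $x=y$ and letting $\varepsilon\rightarrow0$ gives $E(y,t)\leq M(t+T)$ for $t<0$. Continuity and symmetry yield \eqref{equ-Rough}.

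Next, add $\varepsilon/|t|$ to the function $\varphi$ of Step 2. This increases $\varphi$ and $\varphi_t$ and does not change $D^2\varphi$, so \eqref{equ-Strict} remains true. If $E-\varphi$ were positive somewhere in $\mathbb R^n\times[-T,0)$, then, as before, it would attain its maximum at a point with $|x_0|>S$ and $-T<t_0<0$. There \eqref{equ-Viscosity} gives \eqref{equ-Touch}, which contradicts \eqref{equ-Strict}. Letting $\varepsilon\rightarrow0$, and using continuity and symmetry, we obtain \eqref{equ-Exponential}. Step 3 applies without change.
\end{proof}

\section{Existence of viscosity solutions with prescribed asymptotic behavior}\label{sec-Existence}

In this section, we prove Theorem \ref{thm-Existence}. We use two standard facts about viscosity solutions to $u_t=F(D^2u)+f$, which hold because $F$ is continuous and nondecreasing and $f$ is continuous.
\begin{enumerate}[(I)]
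\item \emph{Perron's method} (Ishii \cite{Ishii}, see \cite[Section 4]{CIL}). Let $\underline u\leq\overline u$ be a continuous subsolution and a continuous supersolution in an open set. Then there is a function $u$ between them whose upper semicontinuous envelope $u^*$ is a subsolution and whose lower semicontinuous envelope $u_*$ is a supersolution.
\item \emph{Comparison on bounded cylinders} (\cite[Theorem 8.2]{CIL} and its proof). If an upper semicontinuous subsolution lies below a lower semicontinuous supersolution on the parabolic boundary of $B_R\times(t_1,t_2)$, then it does so in $B_R\times(t_1,t_2)$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm-Existence}]
Extend $f$ to $U:=\mathbb R^n\times(-\infty,1)$ by setting $f(x,t):=f(x,0)$ for $t>0$. Let
\[
\sigma:=|x|^2+(2n\beta+1)(2-t),\qquad\psi:=\frac{2L}{\beta-2}\,\sigma^{1-\frac\beta2},
\]
where $L>0$ is so large that $|f|\leq L\sigma^{-\frac\beta2}$ in $U$. Then
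\[
\psi_t=(2n\beta+1)L\sigma^{-\frac\beta2},\qquad D^2\psi=L\sigma^{-\frac\beta2}\left(\frac{2\beta\,xx'}{\sigma}-2I\right)\leq2\beta L\sigma^{-\frac\beta2}I.
\]
By \eqref{equ-F-Properties}, both $F(A+D^2\psi)-F(A)$ and $F(A)-F(A-D^2\psi)$ are at most $2n\beta L\sigma^{-\frac\beta2}\leq\psi_t-|f|$. Hence $P+\psi$ is a supersolution and $P-\psi$ is a subsolution in $U$. Let $u$ be the function between them given by (I).

On the parabolic boundary of $B_R\times(-R^2,\frac12)$ we have $\sigma\geq R^2$, and so
\[
u^*-u_*\leq2\psi\leq\frac{4L}{\beta-2}R^{2-\beta}.
\]
The equation is invariant under adding constants, so by (II) the same constant bounds $u^*-u_*$ inside the cylinder. Letting $R\rightarrow\infty$ gives $u^*=u=u_*$ for $t<\frac12$. Thus $u$ is a continuous viscosity solution in $\mathbb R^{n+1}_-$, and $|u-P|\leq\psi=O(\mathcal R^{2-\beta})$.

The difference of two such solutions tends to zero as $\mathcal R\rightarrow\infty$. Applying (II) on $B_R\times(-R^2,0)$ and letting $R\rightarrow\infty$ shows that they coincide. Finally, if $f$ has compact support, then every $\beta>2$ is admissible, and by uniqueness the solution does not depend on $\beta$.
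\end{proof}

\end{document}
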